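\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}

\newcommand{\ex}{\textup{ex}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Linear hypergraphs with no Berge triangle\\ and no Berge-$K_{2,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n$-vertex linear $r$-uniform hypergraph with no Berge triangle and no Berge-$K_{2,t}$ has at most $\frac{\sqrt{t-1}}{r(r-1)}n^{3/2}+O(n)$ edges. We prove that, for every $r\geq 2$, the leading constant is correct up to a factor that tends to $1$ as $t\to\infty$. This is new even for graphs. We also show that Timmons' lower bound for $t=2r-3$ already holds for some $t=(1+o(1))r$, that the order of magnitude is $n^{3/2}$ for all $t\geq r-1$, and that the constant is exactly right along a sequence of $n$ for two infinite families of pairs $(r,t)$. When triangles are allowed, we give an asymptotic formula for $r=3$ and every $t$.
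\end{abstract}

\section{Introduction}

A hypergraph is a \emph{Berge}-$G$, for a multigraph $G$, if its edges can be obtained by enlarging the edges of a copy of $G$ to distinct sets \cite{gp}. For a family $\mathcal G$ of multigraphs, $\ex_r(n,\mathcal G)$ is the largest number of edges in an $r$-uniform hypergraph on $n$ vertices that contains no Berge-$G$ with $G\in\mathcal G$. We write $C_2$ for a pair of parallel edges. Forbidding $C_2$ means that the hypergraph is \emph{linear}: no two edges share two vertices.

Lazebnik and Verstra\"ete \cite{lv} proved that $\ex_3(n,\{C_2,C_3,C_4\})\sim\frac16n^{3/2}$. Timmons \cite{tim} studied larger uniformities, with $K_{2,t}$ in place of $C_4$.

\begin{theorem}[Timmons]\label{old}
For $r\geq3$ and $t\geq2$,
\begin{equation}\label{upper}
\ex_r(n,\{C_2,C_3,K_{2,t}\})\leq\frac{\sqrt{t-1}}{r(r-1)}n^{3/2}+\frac nr .
\end{equation}
Moreover, $\ex_r(n,\{C_2,C_3,K_{2,2r-3}\})\geq(1-o(1))(n/r)^{3/2}$.
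\end{theorem}

To compare lower bounds with (\ref{upper}), let $\rho^-(r,t)$ and $\rho^+(r,t)$ be the lower and upper limits, as $n\to\infty$, of
\[
\frac{r(r-1)}{\sqrt{t-1}}\cdot\frac{\ex_r(n,\{C_2,C_3,K_{2,t}\})}{n^{3/2}} .
\]
Both are at most $1$. Theorem \ref{old} gives $\rho^-(r,2r-3)\geq (r-1)/\sqrt{r(2r-4)}$, a bound that tends to $1/\sqrt2$.

The same constant appears for graphs. Bipartite graphs give $\rho^-(2,t)\geq1/\sqrt2$ (see F\"uredi \cite{fur}). Allen, Keevash, Sudakov and Verstra\"ete \cite{aksv} improved this for odd $t$ to $\rho^-(2,2s+1)\geq(s+1)/\sqrt{2s(s+2)}$, which again tends to $1/\sqrt2$.

More is known when triangles are allowed. Gerbner, Methuku and Vizer \cite{gmv} showed that (\ref{upper}) remains true, with error term $O(n)$, if only $C_2$ and $K_{2,t}$ are forbidden. For $r=3$ they matched this bound up to a factor $1-O(t^{-1/2}\log^{3/2}t)$. For $r\geq4$, the best construction with large $t$ that we know of is \cite[Theorem 1.4]{tim}. It allows triangles, and its ratio to the upper bound tends to $\sqrt{(r-1)/(2r)}$.

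Our main result closes these gaps for large $t$, in every uniformity and without using triangles.

\begin{theorem}\label{main}
For every $r\geq2$ there is a $t_0(r)$ such that, for all $t\geq t_0(r)$,
\[
\rho^-(r,t)\geq1-5(\log t)^{-1/4}.
\]
Consequently, for every $\varepsilon>0$, every $t\geq t_1(r,\varepsilon)$ and all sufficiently large $n$,
\[
(1-\varepsilon)\frac{\sqrt{t-1}}{r(r-1)}n^{3/2}\leq\ex_r(n,\{C_2,C_3,K_{2,t}\})\leq(1+\varepsilon)\frac{\sqrt{t-1}}{r(r-1)}n^{3/2}.
\]
\end{theorem}

For $r=2$, this says that when $t$ is large, a triangle-free $K_{2,t}$-free graph can have almost as many edges as an arbitrary $K_{2,t}$-free graph.

Next we consider values of $t$ close to $r$. Let $r^*$ be the least integer $k\geq r$ such that $k$ or $k-1$ is a power of an odd prime. Then $r^*=r$ for $3\leq r\leq14$, and $r^*=(1+o(1))r$ as $r\to\infty$. By Bertrand's postulate, $r^*<2r-3$ for all $r\geq4$.

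\begin{theorem}\label{small}
Let $r\geq3$.
\begin{enumerate}[(i)]
\item $\ex_r(n,\{C_2,C_3,K_{2,r^*}\})\geq(1-o(1))(n/r)^{3/2}$. Hence $\rho^-(r,r^*)\geq(r-1)/\sqrt{r(r^*-1)}$, which tends to $1$ as $r\to\infty$.
\item $\rho^-(r,t)\geq1/4$ for every $t\geq r^*$.
\item $\ex_r(n,\{C_2,C_3,K_{2,t}\})=\Theta(n^{3/2})$ for every fixed $t\geq r-1$.
\end{enumerate}
\end{theorem}

For some pairs $(r,t)$ the constant in (\ref{upper}) cannot be lowered at all. The graphs behind the next theorem are known from the theory of distance-regular graphs. Our contribution is to observe that their cliques are extremal for this problem.

\begin{theorem}\label{exact}
We have $\rho^+(r,t)=1$ in each of the following cases:
\begin{enumerate}[(i)]
\item $r-1$ is a prime power and $t=r-1$;
\item $r\geq2$ is a power of $2$ and $t=r+1$.
\end{enumerate}
\end{theorem}

Part (ii) includes $r=4$, $t=5=2r-3$. Finally, we remove the error factor from the 3-uniform result of \cite{gmv}. The case $t=2$ is due to Ergemlidze, Gy\H{o}ri and Methuku \cite{egm}.

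\begin{theorem}\label{linear}
For every fixed $t\geq2$, $\ex_3(n,\{C_2,K_{2,t}\})=(1+o(1))\frac{\sqrt{t-1}}6n^{3/2}$.
\end{theorem}

These results fall short of the following natural statement, which we could neither prove nor disprove.

\begin{question}\label{quest}
Is $\rho^-(r,t)=1$ for all $r\geq3$ and $t\geq2$?
\end{question}

Section 2 states the upper bound and reduces the lower bounds to a problem about graphs. Section 3 proves Theorem \ref{main}. Section 4 proves the other theorems and, except for Theorem \ref{small}(ii), does not depend on Section 3.

\section{The upper bound and a reduction to graphs}

All of our upper bounds come from the following result.

\begin{theorem}[Gerbner, Methuku, Vizer \cite{gmv}]\label{ub}
For fixed $r,t\geq2$,
\[
\ex_r(n,\{C_2,K_{2,t}\})\leq\frac{\sqrt{t-1}}{r(r-1)}n^{3/2}+O(n).
\]
\end{theorem}

Call a graph \emph{$r$-clustered} if the common neighbors of the two ends of every edge form a clique on exactly $r-2$ vertices. Thus $2$-clustered means triangle-free. The \emph{codegree} of two distinct vertices is the number of their common neighbors.

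\begin{lemma}\label{reduce}
Suppose there is an $r$-clustered graph with $n$ vertices, average degree $d$, and all codegrees at most $t-1$. Then
\[
\ex_r(n,\{C_2,C_3,K_{2,t}\})\geq\frac{nd}{r(r-1)}.
\]
\end{lemma}
\begin{proof}
Take the $r$-cliques as hyperedges. Each edge of the graph lies in exactly one of them, so the hypergraph is linear and has $nd/(r(r-1))$ edges. Each triangle of the graph lies inside one hyperedge, so by linearity there is no Berge-$C_3$. A Berge-$K_{2,t}$ would give a $K_{2,t}$ in the graph.
\end{proof}

A sequence of such graphs with $n\to\infty$ and $\liminf d^2/n\geq\theta$ therefore gives $\rho^+(r,t)\geq\sqrt{\theta/(t-1)}$. If the ratio of consecutive values of $n$ tends to $1$, then adding isolated vertices gives the same bound for $\rho^-(r,t)$. This will apply whenever $n$ is a polynomial in a prime that runs through a fixed reduced residue class, by the prime number theorem for arithmetic progressions.

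\section{Lower bounds for large $t$}

As in \cite{aksv}, we exclude triangles by making certain discriminants nonsquares. The cost of this method is that each kind of two-edge path contributes either $0$ or $2$ to a codegree. The largest codegree may then be twice the average, which loses a factor $\sqrt2$ in the number of edges.

We work on a sphere, where the discriminant splits into two linear factors. A codegree then equals its typical value \emph{minus} a quadratic form in values of the quadratic character. We choose the permitted distances so that this form is almost nonnegative. Codegrees can then fall far below the average, as they must on edges, but cannot rise much above it.

Throughout this section $N\geq3$ is odd and $G=\Z_N$. Let $\mathcal E$ be the set of even functions $f:G\to[-1,1]$, and put
\[
F_f(a,b)=f(a+b)f(a-b).
\]
Note that $F_f(a,b)=F_f(b,a)$ for $f\in\mathcal E$.

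\subsection{An algebraic lemma}

Let $p\equiv1\pmod N$ be a prime and let $q=p^2$. Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. Every element of $\F_p$ is a square in $\F_q$. Fix $\zeta\in\F_p$ of multiplicative order $N$, and for $a\in G$ set
\[
c(a)=\tfrac12(\zeta^a+\zeta^{-a})\in\F_p .
\]
Then $c(a)=c(b)$ if and only if $a=\pm b$. Since $N$ is odd, $c(a)=-c(b)$ never holds. In particular $c(a)\neq\pm1$ for $a\neq0$.

Fix a nonsquare $\omega\in\F_q$. On $\F_q^3$ define
\[
\langle u,v\rangle=u_1v_1+u_2v_2+\omega u_3v_3,\qquad S=\{u:\langle u,u\rangle=1\}.
\]
The Gram determinant of every basis is a nonsquare. For each $u_3$ the element $1-\omega u_3^2$ is nonzero, and $-1$ is a square, so $|S|=q(q-1)$.

Given $u\in S$ and $a\neq0$, at least $q-1$ points $w\in S$ satisfy $\langle u,w\rangle=c(a)$. Indeed, write $w=c(a)u+w'$ with $w'\in u^\perp$. A nondegenerate binary quadratic form takes the nonzero value $1-c(a)^2$ exactly $q-1$ or $q+1$ times.

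\begin{lemma}\label{sphere}
Let $u,v\in S$, let $\xi=\langle u,v\rangle$, and let $a,b\in G\setminus\{0\}$. Let $J$ be the number of $w\in S$ with $\langle u,w\rangle=c(a)$ and $\langle v,w\rangle=c(b)$.
\begin{enumerate}[(i)]
\item If $\xi\neq\pm1$, then $J=1-F_f(a,b)$, where $f(s)=\chi(\xi-c(s))$.
\item If $\xi=\pm1$, then $J\leq1$, unless $u=v$ and $a=\pm b$.
\item If $\xi=c(g)$ with $g\neq0$, then $J\leq1$, and $J=0$ unless $g=\pm a\pm b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The plane spanned by $u$ and $v$ is nondegenerate. Let $e$ span its orthogonal complement. The two linear conditions say that $w=w_0+se$, where $w_0$ is a fixed vector of the plane and $s\in\F_q$. Taking a Schur complement gives
\[
(1-\xi^2)(1-\langle w_0,w_0\rangle)=\det\begin{pmatrix}1&\xi&c(a)\\ \xi&1&c(b)\\ c(a)&c(b)&1\end{pmatrix}=:\Delta .
\]
Since $c(a+b)+c(a-b)=2c(a)c(b)$ and $c(a+b)c(a-b)=c(a)^2+c(b)^2-1$,
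\[
\Delta=-(\xi-c(a+b))(\xi-c(a-b)).
\]
The condition $w\in S$ becomes $s^2(1-\xi^2)\langle e,e\rangle=\Delta$. The coefficient of $s^2$ is the Gram determinant of $u,v,e$, so it is a nonsquare. Hence $J=1-\chi(\Delta)$, and (i) follows from $\chi(-1)=1$.

(ii) If $v=-u$, then $J=0$ because $c(a)\neq-c(b)$. If $v=u$ and $a\neq\pm b$, then again $J=0$. Otherwise $u$ and $v$ are independent, and $e=v-\xi u$ is a nonzero vector orthogonal to $u$, $v$ and itself. The linear conditions define a line $w=w_0+se$, on which
\[
\langle w,w\rangle=\langle w_0,w_0\rangle+2s\langle w_0,e\rangle .
\]
So $J\leq1$ if $\langle w_0,e\rangle\neq0$. If $\langle w_0,e\rangle=0$, then $w$ lies in $e^\perp$, which is spanned by $u$ and $e$. In that case $\langle w,w\rangle=c(a)^2\neq1$ and $J=0$.

(iii) Apply (i). Each $c(g)-c(s)$ lies in $\F_p$, so $f(s)=1$ for $s\neq\pm g$, while $f(\pm g)=0$.
\end{proof}

\subsection{Probabilistic lemmas}

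The first lemma gives a distribution on $G$ under which $a+b+c=0$ is very unlikely, although $F_f(a,b)$ has almost nonnegative mean for every $f$. Taking products amplifies the first property and preserves the second.

\begin{lemma}\label{measure}
Let $r\geq2$, let $0<\eta\leq r^{-2}$, and let $N$ be a product of $L$ distinct odd primes. There are a random vector $x\in G^r$ and a distribution $\nu$ on $G$, with $\nu(a)=\nu(-a)$, such that the following hold.
\begin{enumerate}[(i)]
\item The vector $x$ takes each value with probability at most $2^LN^{-r}$, and $x_i-x_j$ has distribution $\nu$ whenever $i\neq j$.
\item If $a,b,c$ are independent with distribution $\nu$, then
\[
\Pr(a+b+c=0)=(1-\eta^3/4)^L/N .
\]
\item If $a,b$ are independent with distribution $\nu$, then $\E F_f(a,b)\geq-3\eta$ for all $f\in\mathcal E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $G$ as the product of the groups $\Z_\ell$ over the primes $\ell\mid N$. Choose the components of $x$ in these factors independently, giving $z\in\Z_\ell^r$ the probability
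\[
\ell^{-r}\Bigl(1-\eta\sum_{i<j}\cos\frac{2\pi(z_i-z_j)}{\ell}\Bigr).
\]
These numbers lie in $[0,2\ell^{-r}]$ and sum to $1$. Summing out the other coordinates shows that $z_i-z_j$ has distribution
\[
\nu_\ell(a)=\ell^{-1}\bigl(1-\eta\cos(2\pi a/\ell)\bigr).
\]
This proves (i), with $\nu$ the product of the $\nu_\ell$.

The nonzero Fourier coefficients of $\nu_\ell$ are $1,-\eta/2,-\eta/2$. Thus $(\nu_\ell*\nu_\ell*\nu_\ell)(0)=(1-\eta^3/4)/\ell$, which proves (ii).

For (iii), first work in $\Z_\ell$. The joint distribution of $(a+b,a-b)$ is
\[
W_\ell(s,s')=\nu_\ell\Bigl(\frac{s+s'}2\Bigr)\nu_\ell\Bigl(\frac{s-s'}2\Bigr).
\]
It is symmetric, and both marginals equal $\mu_\ell=\nu_\ell*\nu_\ell$. We have $0<\mu_\ell\leq(1+\eta^2/2)/\ell$, and so
\[
W_\ell(s,s')\geq(1-\eta)^2\ell^{-2}\geq(1-3\eta)\mu_\ell(s)\mu_\ell(s').
\]
The stochastic matrix $P_\ell(s,s')=W_\ell(s,s')/\mu_\ell(s)$ can therefore be written as $(1-3\eta)\Pi+3\eta P'$. Here $\Pi$ is the orthogonal projection onto constants in $L^2(\mu_\ell)$, and $P'$ is stochastic and self-adjoint on that space. Hence all eigenvalues of $P_\ell$ lie in $[-3\eta,1]$.

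This interval is closed under multiplication, so it also contains all eigenvalues of $P=\bigotimes_\ell P_\ell$. With $\mu$ the product of the $\mu_\ell$, we get
\[
\E F_f(a,b)=\langle f,Pf\rangle_{L^2(\mu)}\geq-3\eta .
\]
\end{proof}

We will be able to take only slightly more than $\sqrt N$ samples from $\nu$. That is too few for a union bound over $f$, so we use the matrix Khintchine inequality \cite[Theorem 4.1.1]{tropp}. It states that if $B_j$ are real $N\times N$ matrices, $\epsilon_j$ are independent uniform signs, and both $\|\sum B_jB_j^{T}\|$ and $\|\sum B_j^{T}B_j\|$ are at most $v$, then
\begin{equation}\label{khin}
\E\Bigl\|\sum\epsilon_jB_j\Bigr\|\leq\sqrt{2v\log(2N)} .
\end{equation}
The diagonal reweighting in the next proof is borrowed from Hsieh, Kothari and Mohanty \cite{hkm}.

\begin{lemma}\label{sample}
Let $\nu$ be a distribution on $G$ with $\max\nu\leq1/M$. Let $a_1,\dots,a_M$, $b_1,\dots,b_M$ be independent samples from $\nu$, and put $Y_f=\sum_{i,j}F_f(a_i,b_j)$. Then
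\[
\E\sup_{f\in\mathcal E}|Y_f-\E Y_f|\leq24M\sqrt{N\log(2N)} .
\]
\end{lemma}
\begin{proof}
Fix the samples for the moment, and let $k(a)$ be the number of $i$ with $a_i=a$. Let $A_j$ be the matrix that, for each $a\in G$, has the entry $k(a)$ in row $a+b_j$ and column $a-b_j$, and is zero elsewhere. It has at most one nonzero entry in each row and column, and $f^{T}A_jf=\sum_iF_f(a_i,b_j)$. Put
\[
\delta(s)=\sum_j\bigl(k(s-b_j)^2+k(s+b_j)^2\bigr),\qquad
\bar\delta=\frac1N\sum_s\delta(s)=\frac{2M}N\sum_ak(a)^2 .
\]
Let $D$ be the diagonal matrix with entries $(\delta(s)+\bar\delta)^{1/2}$, and let $B_j=D^{-1}A_jD^{-1}$.

The matrix $B_jB_j^{T}$ is diagonal, and its entry at $s$ is at most
\[
\frac{k(s-b_j)^2}{\bar\delta\,(\delta(s)+\bar\delta)} .
\]
The same holds for $B_j^{T}B_j$ with $k(s+b_j)$. So (\ref{khin}) applies with $v=1/\bar\delta$. As $\|Df\|^2\leq2N\bar\delta$ for $f\in\mathcal E$,
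\[
\E_\epsilon\sup_f\Bigl|\sum_j\epsilon_jf^{T}A_jf\Bigr|\leq2N\sqrt{2\bar\delta\log(2N)} .
\]
Now $\E\sum_ak(a)^2\leq M+M^2\max\nu\leq2M$, so $\E\bar\delta\leq4M^2/N$. The expectation of the right-hand side over the samples is therefore at most $K=6M\sqrt{N\log(2N)}$.

Write $\E_a$ and $\E_b$ for expectation over the $a_i$ and over the $b_j$. Given the $a_i$, the variables $f^{T}A_jf$ are independent. The standard symmetrization inequality thus gives $\E\sup_f|Y_f-\E_bY_f|\leq2K$. By symmetry, $\E\sup_f|Y_f-\E_aY_f|\leq2K$. Since $\E_bY_f-\E Y_f=\E_b(Y_f-\E_aY_f)$, Jensen's inequality gives $\E\sup_f|\E_bY_f-\E Y_f|\leq2K$. The triangle inequality completes the proof.
\end{proof}

\subsection{The construction}

Let $m\geq r$ and write $[m]=\{1,\dots,m\}$. A \emph{block} is a vector $x=(x_\alpha)_{\alpha\in R}$ with entries in $G$, where the \emph{support} $R$ is an $r$-subset of $[m]$. We write $x_{\alpha\beta}=x_\alpha-x_\beta$. This notation is used only when $\alpha$ and $\beta$ are distinct elements of the support.

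A finite list $\cL$ of blocks is \emph{clean} if the following hold for all members $x,y,z$ of $\cL$, all indices and all choices of signs. Here $x=y$ means that $x$ and $y$ are the same member of the list.
\begin{enumerate}[(C1)]
\item $x_{\alpha\beta}\neq0$.
\item If $x_{\alpha\gamma}=\pm y_{\beta\gamma}$, then $x=y$ and $\alpha=\beta$.
\item If $x_{\alpha\beta}=\pm y_{\alpha\gamma}\pm z_{\beta\gamma}$, then $x=y=z$.
\end{enumerate}
Each possible violation is a linear equation in the entries of at most three blocks, and some entry has coefficient $\pm1$ in it.

The \emph{load} of a list is
\[
\Lambda(\cL)=\max_{\alpha,\beta\in[m]}\ \max_{f\in\mathcal E}\ \sum_{\gamma,x,y}\bigl(1-F_f(x_{\alpha\gamma},y_{\beta\gamma})\bigr).
\]
We allow $\alpha=\beta$, and the sum runs over all $\gamma\in[m]$ and $x,y\in\cL$ for which $x_{\alpha\gamma}$ and $y_{\beta\gamma}$ are defined. Every term lies in $[0,2]$, so deleting blocks cannot increase the load.

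\begin{lemma}\label{lift}
If $\cL$ is clean and $\Lambda(\cL)\leq t-1$, then
\[
\rho^-(r,t)\geq\frac{r(r-1)|\cL|}{m\sqrt{m(t-1)}} .
\]
\end{lemma}
\begin{proof}
Take $p$, $q$ and $S$ as in Section 3.1. Let $\Gamma$ be the graph on $[m]\times S$ in which $(\alpha,u)$ and $(\beta,v)$ are adjacent if
\[
\alpha\neq\beta\quad\text{and}\quad\langle u,v\rangle=c(x_{\alpha\beta})\text{ for some }x\in\cL .
\]
By (C2), an edge determines its block $x$. So $\Gamma$ has $mq(q-1)$ vertices and, using (C1), average degree at least $(q-1)r(r-1)|\cL|/m$.

We first bound the codegree of distinct vertices $(\alpha,u)$ and $(\beta,v)$. A common neighbor $(\gamma,w)$ satisfies $\langle u,w\rangle=c(x_{\alpha\gamma})$ and $\langle v,w\rangle=c(y_{\beta\gamma})$ for some $x,y\in\cL$. If $\langle u,v\rangle\neq\pm1$, then Lemma \ref{sphere}(i) bounds the codegree by one of the sums defining $\Lambda(\cL)$. If $\langle u,v\rangle=\pm1$, then Lemma \ref{sphere}(ii) bounds it by the sum with $f=0$. The exceptional case of that lemma does not arise: $u=v$ forces $\alpha\neq\beta$, and then $x_{\alpha\gamma}\neq\pm y_{\beta\gamma}$ by (C2). Hence every codegree is at most $t-1$.

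Next we show that $\Gamma$ is $r$-clustered. Suppose that $(\alpha,u)$ and $(\beta,v)$ are joined through a block $x$ with support $R$. Since $\zeta^{x_{\alpha\beta}}\neq\zeta^{-x_{\alpha\beta}}$, the span of $u$ and $v$ has a basis $e,e'$ such that the vectors
\[
w(g)=\zeta^ge+\zeta^{-g}e'\qquad(g\in G)
\]
satisfy $w(x_\alpha)=u$ and $w(x_\beta)=v$. Consider the symmetric bilinear form on this span for which $e$ and $e'$ are isotropic and have product $1/2$. It takes the value $c(g-g')$ on $(w(g),w(g'))$. It therefore agrees with $\langle\cdot,\cdot\rangle$ on the basis $u,v$, and so on the whole span. Thus the vertices $(\gamma,w(x_\gamma))$ with $\gamma\in R$ form an $r$-clique containing our edge.

Let $(\gamma,w)$ be any common neighbor, with $\langle u,w\rangle=c(y_{\alpha\gamma})$ and $\langle v,w\rangle=c(z_{\beta\gamma})$. Lemma \ref{sphere}(iii) gives $x_{\alpha\beta}=\pm y_{\alpha\gamma}\pm z_{\beta\gamma}$. By (C3), $x=y=z$, and in particular $\gamma\in R$. The same lemma says that $w$ is unique, so $w=w(x_\gamma)$. Thus $\Gamma$ is $r$-clustered.

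Now let $p\to\infty$ through the primes congruent to $1$ modulo $N$, and apply Lemma \ref{reduce} and the remark after it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $r$. All asymptotic notation in this proof refers to $t\to\infty$.

\emph{Parameters.} Put $m=\lceil(\log t)^{1/4}\rceil$ and $\eta=1/m$. Take $m$ labeled copies of each $r$-subset of $[m]$, and call these copies \emph{types}. There are $T=m\binom mr$ types, and each pair in $[m]$ lies in $\lambda=m\binom{m-2}{r-2}\geq m$ of them. Both $T$ and $\lambda$ are $(\log t)^{O(1)}$. Set
\[
M=\Bigl\lfloor\frac1\lambda\sqrt{\frac{t-1}{m+6}}\Bigr\rfloor=t^{1/2-o(1)} .
\]
Let $N$ be the product of the first $L$ odd primes, where $L$ is as large as possible subject to $N\leq M^2\exp(-(\log t)^{1/5})$. By the prime number theorem, $L\sim\log t/\log\log t$ and the next prime is $O(\log t)$. Hence
\begin{equation}\label{sizes}
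e^{(\log t)^{1/5}}\leq\frac{M^2}N\leq O(\log t)\,e^{(\log t)^{1/5}},\qquad
4^L=t^{o(1)},\qquad \eta^3L\sim\frac{(\log t)^{1/4}}{\log\log t}.
\end{equation}

For each type, choose $M$ blocks with that support from the distribution in Lemma \ref{measure}. Make all choices independently, and let $\cL_0$ be the resulting list of $TM$ blocks. Note that $\max\nu\leq2^L/N=t^{-1+o(1)}\leq1/M$.

\emph{The load.} Fix $\alpha,\beta,\gamma$ and two different types $\tau\supseteq\{\alpha,\gamma\}$ and $\tau'\supseteq\{\beta,\gamma\}$, where $\gamma\neq\alpha,\beta$. Consider the differences $x_{\alpha\gamma}$ for $x$ of type $\tau$ and $y_{\beta\gamma}$ for $y$ of type $\tau'$. They are $2M$ independent samples from $\nu$. By Lemma \ref{measure}(iii), Lemma \ref{sample} and Markov's inequality,
\begin{equation}\label{onepair}
\sum_{x,y}\bigl(1-F_f(x_{\alpha\gamma},y_{\beta\gamma})\bigr)\leq\Bigl(1+\frac4m\Bigr)M^2\quad\text{for all }f\in\mathcal E,
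\end{equation}
except with probability at most $24m\sqrt{N\log(2N)}/M$. There are $(\log t)^{O(1)}$ choices of $\alpha,\beta,\gamma,\tau,\tau'$. By (\ref{sizes}), with probability $1-o(1)$ inequality (\ref{onepair}) holds for all of them.

For fixed $\alpha$, $\beta$ and $\gamma$ there are at most $\lambda^2$ pairs $(\tau,\tau')$. At most $\lambda$ of these have $\tau=\tau'$, and each such pair contributes at most $2M^2$. Summing over $\gamma$ and using $\lambda\geq m$, we obtain
\[
\Lambda(\cL_0)\leq m\lambda^2\Bigl(1+\frac4m\Bigr)M^2+2m\lambda M^2\leq(m+6)\lambda^2M^2\leq t-1 .
\]

\emph{Violations.} There are at most $(\log t)^{O(1)}M^2$ possible violations of (C1)--(C3) that involve at most two members of $\cL_0$. By Lemma \ref{measure}(i), each occurs with probability at most $4^L/N$. By (\ref{sizes}), their expected number is $t^{o(1)}=o(M)$.

The other possible violations are those of (C3) with three different members. By Lemma \ref{measure}(ii) and the symmetry of $\nu$, their expected number is at most
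\[
(\log t)^{O(1)}\frac{M^3}N\,e^{-\eta^3L/4}\leq M(\log t)^{O(1)}\exp\Bigl((\log t)^{1/5}-\frac{\eta^3L}4\Bigr)=o(M).
\]

\emph{Conclusion.} For large $t$, some outcome has load at most $t-1$ and at most $M$ violations. Delete one block from each violation. This leaves a clean list $\cL$ with $|\cL|\geq(T-1)M$ and $\Lambda(\cL)\leq t-1$. Since $r(r-1)T=m(m-1)\lambda$, Lemma \ref{lift} gives
\[
\rho^-(r,t)\geq\Bigl(1-\frac1T\Bigr)\frac{(m-1)\lambda M}{\sqrt{m(t-1)}}
\geq\Bigl(1-\frac1T\Bigr)\Bigl(1-\frac1M\Bigr)\frac{m-1}{m+3}\geq1-\frac5m .
\]
This is the first assertion. The second follows from it and Theorem \ref{ub}.
\end{proof}

\section{Lower bounds for small $t$}

\subsection{Proof of Theorem \ref{small}}

\begin{proof}[Proof of (i)]
We use the construction of Timmons \cite{tim}, which generalizes that of \cite{tv}. The new point is the choice of its parameters.

Let $k=r^*$. There is a $k\times k$ matrix $(s_{ij})$ with zero diagonal and entries $\pm1$ elsewhere such that, for a fixed sign $\sigma$,
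\[
s_{ji}=\sigma s_{ij}\quad\text{and}\quad\Bigl|\sum_ls_{il}s_{jl}\Bigr|\leq1\qquad(i\neq j).
\]
If $k$ is a power of an odd prime, let $s_{ij}$ be the quadratic character of $i-j$ in $\F_k$; the sums equal $-1$. If $k-1$ is a power of an odd prime, take Paley's symmetric or skew-symmetric conference matrix of order $k$; the sums equal $0$ (see \cite{paley}).

Let $q$ be a large prime whose quadratic character $\chi$ has $\chi(-1)=\sigma$. Choose $\alpha_1,\dots,\alpha_r\in\F_q$ with $\chi(\alpha_i-\alpha_j)=s_{ij}$. This can be done one element at a time, since by Weil's bound there are $2^{1-i}q+O_r(\sqrt q)$ choices for $\alpha_i$ (as in \cite{gs}).

Define a graph on $[r]\times\F_q^2$ by joining $(i,u)$ to $(j,v)$ when $i\neq j$ and $v-u=(\alpha_j-\alpha_i)(a,a^2)$ for some $a\in\F_q$. It has $rq^2$ vertices, each of degree $(r-1)q$.

Take distinct vertices $(i,u)$ and $(j,v)$, and write $v-u=(X,Y)$. Their common neighbors in part $l\notin\{i,j\}$ correspond to the solutions $(a,b)$ of
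\[
Aa+Bb=X,\qquad Aa^2+Bb^2=Y,
\]
where $A=\alpha_l-\alpha_i$ and $B=\alpha_j-\alpha_l$.

If $i=j$, then $B=-A$ and $(X,Y)\neq(0,0)$. A solution must have $X\neq0$, $a-b=X/A$ and $a+b=Y/X$. So the codegree is at most $r-1\leq k-1$.

If $i\neq j$, then $A+B=\alpha_j-\alpha_i\neq0$, so the first equation and the value of $a-b$ determine $(a,b)$. Given the first equation, the second is equivalent to
\[
AB(a-b)^2=E,\qquad\text{where }E=(\alpha_j-\alpha_i)Y-X^2 .
\]
As $E$ does not depend on $l$, the codegree is at most
\[
\sum_{l\in[k]\setminus\{i,j\}}\bigl(1+\sigma\chi(E)s_{il}s_{jl}\bigr)\leq k-1 .
\]
If the two vertices are adjacent, say $v-u=(\alpha_j-\alpha_i)(g,g^2)$, then $E=0$ and $a=b=g$. Their common neighbors are then the $r-2$ vertices $(l,u+(\alpha_l-\alpha_i)(g,g^2))$, which form a clique. Lemma \ref{reduce} gives $q^3$ hyperedges on $rq^2$ vertices, and (i) follows.
\end{proof}

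\begin{proof}[Proof of (ii)]
If $r^*\leq t\leq8(r-1)$, then (i) gives
\[
\rho^-(r,t)\geq\frac{r-1}{\sqrt{r(t-1)}}\geq\sqrt{\frac{r-1}{8r}}>\frac14 .
\]
Otherwise, let $h\geq2$ be the largest integer with $2(r-1)h^2\leq t-1$. Take $m=r$, and choose $h$ blocks independently and uniformly at random. Each possible violation has probability $1/N$, so for large odd $N$ some such list is clean. Its load is at most $2(r-1)h^2$. By Lemma \ref{lift},
\[
\rho^-(r,t)\geq\frac{(r-1)h}{\sqrt{r(t-1)}}\geq\frac h{h+1}\sqrt{\frac{r-1}{2r}}>\frac14 .
\]
\end{proof}

\begin{proof}[Proof of (iii)]
It suffices to prove the lower bound for $t=r-1$. Let $q\geq r$ be a prime, and let $\alpha_1,\dots,\alpha_r\in\F_q$ be distinct. Color the lines through the origin in $\F_q^2$ independently and uniformly with the colors in $[r]$. Give each nonzero vector the color of its line.

Call a pair $(x,y)$ of vectors with $\det(x,y)=1$ \emph{good} if $x+\alpha_iy$ has color $i$ for every $i$. These $r$ vectors lie on different lines, so some coloring has at least $r^{-r}(q^3-q)$ good pairs. Fix such a coloring. Let $\Gamma$ be the union of the cliques $\{x+\alpha_iy:i\in[r]\}$ over the good pairs. Different good pairs give different cliques. If $u$ and $w$ are adjacent and have colors $i$ and $l$, then
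\begin{equation}\label{det}
\det(u,w)=\alpha_l-\alpha_i\neq0 .
\end{equation}

Vectors $u,v$ of different colors are independent. By (\ref{det}), they have at most one common neighbor in each of the other $r-2$ colors, and none in their own colors.

If $u\neq v$ have the same color, then a common neighbor $w$ satisfies $\det(u-v,w)=0$. This determines the line containing $w$, hence the color of $w$, and hence $w$ itself by (\ref{det}).

So every codegree is at most $r-2$. Every edge lies in an $r$-clique, so $\Gamma$ is $r$-clustered. Lemma \ref{reduce} gives at least $r^{-r}(q^3-q)$ hyperedges on $q^2-1$ vertices.
\end{proof}

\subsection{Proof of Theorem \ref{exact}}

\begin{proof}[Proof of (i)]
We use Mathon's antipodal covers (see \cite[Section 12.5]{bcn}), which are close relatives of F\"uredi's graphs \cite{fur}. Let $k=r-1$ and $K=\F_k$, and let $q$ be a power of $k$. The vertices are the orbits $[u]$ of $K^*$ acting by scalar multiplication on $\F_q^2\setminus\{0\}$. Join $[u]$ and $[v]$ if $\det(u,v)\in K^*$. There are $n=(q^2-1)/(k-1)$ vertices, each of degree $d=q$.

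If $u$ and $v$ are independent over $\F_q$, then exactly $(k-1)^2$ vectors $w$ have $\det(u,w),\det(v,w)\in K^*$. So $[u]$ and $[v]$ have codegree $k-1$. If $u$ and $v$ are dependent and $[u]\neq[v]$, the codegree is $0$.

The common neighbors of an edge $[u][v]$ are the vertices $[u+av]$ with $a\in K^*$, and they are pairwise adjacent. Thus the graph is $r$-clustered, its codegrees are at most $k-1=t-1$, and $d^2/n\to t-1$.
\end{proof}

\begin{proof}[Proof of (ii)]
We use covers of the type constructed by de Caen, Mathon and Moorhouse \cite{cmm} for $r=2$, and by de Caen and Fon-Der-Flaass \cite{cf} in general. We verify the required properties directly.

Let $K=\F_r$ and let $q$ be an odd power of $r$. Then $\gcd(r+1,q-1)=1$, so $x\mapsto x^{r+1}$ permutes $\F_q$. The trace $\mathrm{Tr}:\F_q\to K$ satisfies $\mathrm{Tr}(1)=1$. The map $B(x,z)=x^rz+xz^r$ is $K$-bilinear and alternating, and
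\[
(x+z)^{r+1}=x^{r+1}+z^{r+1}+B(x,z).
\]
For $X\neq0$ we have $B(z,X)/X^{r+1}=(z/X)^r+z/X$. Hence this quotient has trace $0$, and $z\mapsto B(z,X)$ has kernel $KX$.

For $i,j\in K$, put $\theta_{ij}=\theta'_{ij}=1/(i+j)$ if $i\neq j$, and put $\theta_{ii}=0$, $\theta'_{ii}=1$. The array $\theta$ is symmetric, and each of its rows is a permutation of $K$. Say that $(i,x,y)$ and $(j,x',y')$ in $K\times\F_q^2$ are \emph{related} if
\[
y+y'=\theta_{ij}(x^{r+1}+x'^{\,r+1})+\theta'_{ij}B(x,x').
\]
Every vertex is related to itself. Join distinct related vertices. The resulting graph has $n=rq^2$ vertices, each of degree $d=rq-1$.

We claim that at most $r$ vertices are related to both of two distinct vertices $(i,x,y)$ and $(j,x',y')$. Put $X=x+x'$ and $Y=y+y'$. A vertex related to both is determined by its first two coordinates $l$ and $z$, and these satisfy
\[
Y=(\theta_{il}+\theta_{jl})z^{r+1}+B(z,\theta'_{il}x+\theta'_{jl}x')+\theta_{il}x^{r+1}+\theta_{jl}x'^{\,r+1}.
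\]

If $i\neq j$, then $\kappa=\theta_{il}+\theta_{jl}\in K^*$. The right-hand side has the form $\kappa(z+z_0)^{r+1}+z_1$, with $z_0,z_1$ independent of $z$. So there is one solution $z$ for each $l$.

If $i=j$, the equation reads
\[
Y=\theta'_{il}B(z,X)+\theta_{il}\bigl(X^{r+1}+B(x,X)\bigr).
\]
It has no solution if $X=0$, since then $Y\neq0$. If $X\neq0$, it forces $\theta_{il}=\mathrm{Tr}(Y/X^{r+1})$. This determines $l$, and there are then at most $r$ values of $z$. The claim follows.

So all codegrees are at most $r$. Adjacent vertices have codegree at most $r-2$, because they are themselves among the vertices counted in the claim. Finally, an edge joining $(i,x,y)$ and $(j,x',y')$ lies in the $r$-clique
\[
\{(i+a(i+j),\,x+aX,\,y+aY):a\in K\}.
\]
For $i\neq j$ this is a clique because the relation reads $(i+j)Y=X^{r+1}$ and $a^{r+1}=a^2$ for $a\in K$. For $i=j$ it is a clique because $B(x+aX,x+bX)=(a+b)B(x,X)=(a+b)Y$. The graph is therefore $r$-clustered, and $d^2/n\to r=t-1$.
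\end{proof}

\subsection{Proof of Theorem \ref{linear}}

\begin{proof}
The upper bound is Theorem \ref{ub}. For the lower bound we take a quotient of the polarity graph used in \cite{lv}. Quotients of this kind go back to F\"uredi \cite{fur}.

Let $q\equiv1\pmod{t-1}$ be an odd prime. On $\F_q^2\setminus\{0\}$, join distinct vertices $(x,y)$ and $(x',y')$ if $xy'+x'y=1$. Every codegree is at most $1$, and there are $q^3/2-O(q^2)$ edges. An edge lies in a triangle unless its ends are proportional or one end satisfies $2xy=1$. These exceptions account for $O(q^2)$ edges. Hence there are $q^3/6-O(q^2)$ triangles, and they are pairwise edge-disjoint.

Let $H\leq\F_q^*$ have order $t-1$. It acts freely on the vertices by the automorphisms $g(x,y)=(gx,g^{-1}y)$. Call an edge \emph{bad} if it can be written as $uv$ so that, for some $g\in H\setminus\{1\}$, either $v=gu$ or $u$ is adjacent to $gv$. Given $v$ and $g$, each alternative allows at most one $u$. So there are $O(q^2)$ bad edges.

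Discard the triangles that contain a bad edge, and map each remaining triangle to the set of $H$-orbits of its vertices. Each image has three elements. Suppose the images of two triangles share the orbits of $u$ and $v$, where $uv$ is an edge of the first triangle. After applying an element of $H$ to the second, it contains $u$ and $gv$ for some $g\in H$. Since $uv$ is not bad, $g=1$, and the two triangles coincide. The images therefore form a linear 3-uniform hypergraph with $n=(q^2-1)/(t-1)$ vertices and at least
\[
\frac{q^3}{6(t-1)}-O(q^2)=(1-o(1))\frac{\sqrt{t-1}}6n^{3/2}
\]
edges.

Let $u$ and $v$ lie in different orbits. A common neighbor of these two orbits has a representative that is adjacent to $u$ and to $gv$ for some $g\in H$. Each $g$ allows at most one such vertex, so there is no Berge-$K_{2,t}$. Letting $q$ run through all admissible primes gives the bound for all $n$.
\end{proof}

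\section{Concluding Remarks}

Theorems \ref{main} and \ref{small}(i) show that the answer to Question \ref{quest} is approximately yes in two ranges: when $t$ is large in terms of $r$, and when $t=r^*$ and $r$ is large. Between these ranges we have only the factor $1/4$ of Theorem \ref{small}(ii) in general. In particular, we have not determined the constant at $t=2r-3$, apart from the upper limit when $r=4$. The threshold $t_0(r)$ given by our proof is very large, and we have not tried to optimize it or the error term.

The graph analogue of Question \ref{quest} includes the statement $\rho^-(2,2)=1$. This would contradict a conjecture of Erd\H{o}s on graphs of girth five, which predicts the value $1/\sqrt2$ (see \cite{aksv}).

For $2\leq t\leq r-2$ we do not know whether the order of magnitude is $n^{3/2}$. This range contains the girth five problem of \cite{lv} for $r\geq4$, and the case $F=K_{2,t}$ of the question that Timmons \cite{tim} adapted from Verstra\"ete. Lemma \ref{reduce} cannot reach it, because $K_r$ itself contains $K_{2,r-2}$. In this sense Theorem \ref{small}(iii) is best possible: a $K_{2,t}$-free graph on $n$ vertices can contain $\Omega(n^{3/2})$ copies of $K_r$ when $t\geq r-1$, and it contains none when $t\leq r-2$.

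\begin{thebibliography}{99}

\bibitem{aksv} P.~Allen, P.~Keevash, B.~Sudakov, J.~Verstra\"ete, Tur\'an numbers of bipartite graphs plus an odd cycle, \emph{J. Combin. Theory Ser. B} 106 (2014), 134--162.

\bibitem{bcn} A.~E.~Brouwer, A.~M.~Cohen, A.~Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{cf} D.~de Caen, D.~Fon-Der-Flaass, Distance regular covers of complete graphs from Latin squares, \emph{Des. Codes Cryptogr.} 34 (2005), 149--153.

\bibitem{cmm} D.~de Caen, R.~Mathon, G.~E.~Moorhouse, A family of antipodal distance-regular graphs related to the classical Preparata codes, \emph{J. Algebraic Combin.} 4 (1995), 317--327.

\bibitem{egm} B.~Ergemlidze, E.~Gy\H{o}ri, A.~Methuku, Asymptotics for Tur\'an numbers of cycles in 3-uniform linear hypergraphs, \emph{J. Combin. Theory Ser. A} 163 (2019), 163--181.

\bibitem{fur} Z.~F\"uredi, New asymptotics for bipartite Tur\'an numbers, \emph{J. Combin. Theory Ser. A} 75 (1996), 141--144.

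\bibitem{gmv} D.~Gerbner, A.~Methuku, M.~Vizer, Asymptotics for the Tur\'an number of Berge-$K_{2,t}$, \emph{J. Combin. Theory Ser. B} 137 (2019), 264--290.

\bibitem{gp} D.~Gerbner, C.~Palmer, Extremal results for Berge hypergraphs, \emph{SIAM J. Discrete Math.} 31 (2017), 2314--2327.

\bibitem{gs} R.~L.~Graham, J.~H.~Spencer, A constructive solution to a tournament problem, \emph{Canad. Math. Bull.} 14 (1971), 45--48.

\bibitem{hkm} J.-T.~Hsieh, P.~K.~Kothari, S.~Mohanty, A simple and sharper proof of the hypergraph Moore bound, \emph{Proc. ACM-SIAM Symposium on Discrete Algorithms}, 2023.

\bibitem{lv} F.~Lazebnik, J.~Verstra\"ete, On hypergraphs of girth five, \emph{Electron. J. Combin.} 10 (2003), R25.

\bibitem{paley} R.~E.~A.~C.~Paley, On orthogonal matrices, \emph{J. Math. and Phys.} 12 (1933), 311--320.

\bibitem{tim} C.~Timmons, On $r$-uniform linear hypergraphs with no Berge-$K_{2,t}$, \emph{Electron. J. Combin.} 24(4) (2017), P4.34; arXiv:1609.03401.

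\bibitem{tv} C.~Timmons, J.~Verstra\"ete, A counterexample to sparse removal, \emph{European J. Combin.} 44 (2015), 77--86.

\bibitem{tropp} J.~A.~Tropp, An introduction to matrix concentration inequalities, \emph{Found. Trends Mach. Learn.} 8 (2015), 1--230.

\end{thebibliography}

\end{document}
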